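# Intuitionistic logic below every nonzero Turing degree in the Muchnik lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sorbi and Terwijn constructed a factor of the Muchnik lattice whose theory is intuitionistic propositional logic, IPC. We prove in ZFC that the factor by *every* nonzero degree of solvability has theory IPC. The same holds for every nonzero degree of enumerability, and for the problems of computing a completion of Peano arithmetic, a diagonally noncomputable function, or a dominant function. For a class of factors that includes the degrees of solvability, we determine all p-morphic images of the associated Kripke frame and all subalgebras of size at most the continuum. We also prove strong completeness for intuitionistic predicate logic.

## 1. Introduction

A *mass problem* is a set $\mathcal A\subseteq\omega^\omega$. A function or Turing degree *solves* $\mathcal A$ if it computes a member of $\mathcal A$. We write $\mathcal X\le_w\mathcal A$ if every degree that solves $\mathcal A$ solves $\mathcal X$. The resulting degree structure is the Muchnik lattice $\mathfrak M_w$.

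Each interval $[\mathcal X,\mathcal A]$ of $\mathfrak M_w$ is a Brouwer algebra, so it has a propositional theory $\mathrm{Th}[\mathcal X,\mathcal A]\supseteq\mathsf{IPC}$. The *factor* of $\mathfrak M_w$ by $\mathcal A$ is $[0,\mathcal A]$. In this factor, falsity is interpreted as $\mathcal A$.

### Previous results

Sorbi and Terwijn [ST] proved that $\mathrm{Th}[0,\mathcal A]=\mathsf{IPC}$ for some $\mathcal A$. This is the analogue of Skvortsova's theorem [Sk] for the Medvedev lattice. Their problem $\mathcal A$ is built for the purpose, using the Lachlan–Lebeuf embedding theorem.

The best subsequent result known to us is Kuyper's [K1]. He proved that $\mathrm{Th}[0,\mathcal A]=\mathsf{IPC}$ whenever the complement of $\mathcal A$ is a *splitting class*, a certain kind of countable, downward closed class. Examples are the low functions, and the functions that are computable or of 1-generic degree below $\emptyset'$. He also obtained examples from hyperimmune-freeness and computable traceability. An extension of his method reaches classes of size continuum under the continuum hypothesis (CH).

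Ganchev, Shafer, Slaman, Sorbi and Soskova [G+] recently transferred the existence theorem to the Dyment–Muchnik lattice, again using a splitting class.

### New results

We show that falsity need not be chosen specially: "compute $a$" works for every noncomputable $a$. Put $\mathfrak c=2^{\aleph_0}$. All results are proved in ZFC.

**Definition.** Let $z$ be a Turing degree. A product $C=\prod_n C_n$, with $C_n\subseteq\omega$, is *$z$-checkable* if there is a $z$-c.e. set $R\subseteq\omega^3$ such that, for all $n$, all $u\in C_n$ and all $v$,
$$(n,u,v)\in R\iff v\notin C_n .$$
A mass problem is *$z$-tame* if it is nonempty and has the form $S\cup\bigcup_{k\in\omega}C^k$, where $|S|<\mathfrak c$ and each $C^k$ is $z$-checkable (possibly empty). *Tame* means $\mathbf 0$-tame.

Every singleton is checkable, with $R=\{(n,u,v):u\neq v\}$. So is every product of uniformly co-c.e. sets. Hence the following problems are tame:

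- every nonempty problem of size less than $\mathfrak c$;
- $\mathrm{DNR}$, the set of diagonally noncomputable functions, and its computably bounded versions;
- $\mathrm{DNR}_2$, which has the degree of the completions of Peano arithmetic;
- the problem of separating two disjoint c.e. sets;
- countable unions of these.

A $z$-tame problem is also $x$-tame for every $x\ge z$.

**Theorem A.** *Let $\mathcal A$ be one of the following:*

1. *a tame problem;*
2. *$\{f: f^{(n)}\text{ solves }\mathcal B\}$, where $n\geq1$ and $\mathcal B$ is $\mathbf 0^{(n)}$-tame;*
3. *the problem $\{f:\operatorname{ran}f=V\}$ of enumerating a nonempty set $V\subseteq\omega$.*

*Then $\mathrm{Th}[\mathcal X,\mathcal A]=\mathsf{IPC}$ for every $\mathcal X<_w\mathcal A$. In particular, if $\mathcal A$ has no computable member, then $\mathrm{Th}[0,\mathcal A]=\mathsf{IPC}$.*

Item 2 includes the high$_n$ functions, $\{f:f^{(n)}\ge_T\emptyset^{(n+1)}\}$. By Martin's theorem [M], the case $n=1$ is equivalent to the problem of dominating all computable functions.

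Theorem A follows from an exact structure theorem. Let
$$P(z,\mathcal A)=\{x : x\text{ is a Turing degree},\ x\ge z,\ x\text{ does not solve }\mathcal A\}.$$

**Theorem B.** *Let $\mathcal A$ be $z$-tame and not solved by $z$. A poset $Q$ is a p-morphic image of $P(z,\mathcal A)$ if and only if $Q$ has a least element, $|Q|\le\mathfrak c$, and every increasing $\omega$-sequence in $Q$ has an upper bound.*

This gives more than propositional completeness. Below, Brouwer algebras satisfy $0\ne1$, and embeddings preserve $0$, $1$, both lattice operations and implication.

**Theorem C.** *Let $\mathcal A$ be tame with no computable member, and let $L$ be a Brouwer algebra with $|L|\le\mathfrak c$.*

1. *$L$ embeds in $[0,\mathcal A]$ if and only if its $0$ is meet-irreducible.*
2. *$L$ embeds in $\mathfrak M_w$ if and only if its $0$ is meet-irreducible and its $1$ is join-irreducible.*
3. *Intuitionistic predicate logic, in any countable language without equality, is strongly complete for Kripke models with countable growing domains on the single frame $P(\mathbf 0,\mathcal A)$.*

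Part 1 fails for every factor given by a countable splitting class, since such a factor has no chain of type $\omega_1+1$. In part 3, each sentence has a truth value in $[0,\mathcal A]$, given by the set of degrees that force it. This is in the spirit of the sheaf semantics of Basu and Simpson [BS], with falsity read as $\mathcal A$.

### Method

Kuyper builds a p-morphism step by step, making each new degree incompatible with the relevant degrees chosen earlier. The frame $P(z,\mathcal A)$ requires $\mathfrak c$ steps, whereas Posner–Robinson cupping [PR] handles only countably many earlier degrees. Under CH that is enough. The main difficulty is to proceed without CH.

We attach to each degree a binary sequence of countable ordinal length. It records which of $\aleph_1$ fixed reals the degree can approximate from the left and which from the right. A new degree can be chosen so that this sequence alone makes it incompatible with all but countably many earlier ones.

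This use of a tree of sequences is adapted from Shelah's construction of completely separable almost disjoint families [Sh], in the form given in [MRS]. The avoidance property of left and right cuts is familiar from the enumeration degrees of semirecursive sets [ACK].

## 2. Frames

We recall standard facts; see [CZ] and [K1].

For a poset $P$, let $\mathrm{Up}(P)$ be the Brouwer algebra of upward closed subsets (*upsets*), ordered by reverse inclusion. A *p-morphism* $f:P\to Q$ is an order-preserving map such that, whenever $q\ge f(x)$, there is $y\ge x$ with $f(y)=q$.

- **(F1)** If $f:P\to Q$ is a surjective p-morphism, then $f^{-1}$ embeds $\mathrm{Up}(Q)$ in $\mathrm{Up}(P)$.
- **(F2)** If $U$ is an upset of $P$, then $\mathrm{Up}(U)$ is a homomorphic image of $\mathrm{Up}(P)$.
- **(F3)** Every formula outside $\mathsf{IPC}$ fails in $\mathrm{Up}(Q)$ for some finite poset $Q$ with a least element.
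- **(F4)** If $\mathcal X\le_w\mathcal A$, then $[\mathcal X,\mathcal A]\cong\mathrm{Up}(P)$, where $P$ consists of the degrees that solve $\mathcal X$ but not $\mathcal A$.

We identify functions with their degrees when this is harmless. Two elements of a poset are *incompatible* if they have no common upper bound in it. A real $\rho$ is *left-c.e. in $x$* if $\{q\in\mathbb Q:q<\rho\}$ is $x$-c.e., and *right-c.e. in $x$* if $\{q\in\mathbb Q:q>\rho\}$ is $x$-c.e.

## 3. Extending a degree without solving a tame problem

**Proposition 1.** *Let $\mathcal B$ be $z$-tame, and put $P=P(z,\mathcal B)$.*

(a) *If $x\in P$ and $\rho$ is not right-c.e. in $x$, then $\rho$ is left-c.e. in some $y\in P$ with $y\ge x$. The same holds with left and right exchanged.*

(b) *If $x\in P$, $b\not\le_T x$, and $a$ is any function, then there is $y\in P$ with $y\ge x$ and $a\le_T y\oplus b$.*

(c) *Every sequence $x_0\le x_1\le\cdots$ in $P$ has an upper bound in $P$.*

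### 3.1 Countable unions of checkable products

Suppose first that $\mathcal B=\bigcup_kC^k$, with each $C^k$ being $z$-checkable. In this subsection $\mathcal B$ may be empty.

We must meet countably many requirements "$\Phi_e^y\notin C$", where $C$ is one of the $C^k$ and has a fixed witness $R$. A partial function is not a member of $C$. List the requirements in order type $\omega$.

For (a) and (b) we take $y=x\oplus g$ and build $g$ by finite extensions. Fix a requirement. Call a pair of finite strings $\tau,\tau'$ a *conflict* if, for some $n$, both computations below converge and
$$\bigl(n,\ \Phi_e^{x\oplus\tau}(n),\ \Phi_e^{x\oplus\tau'}(n)\bigr)\in R .$$
Being a conflict is c.e. in $x$.

**Lemma 2.** *Suppose $x$ does not solve $C$.*

(i) *In any conflict, one of the two strings has the property that $\Phi_e^{x\oplus g}\notin C$ for every $g$ extending it.*

(ii) *Let $W$ be an $x$-c.e. set of strings containing no conflict. If all sufficiently long initial segments of $g$ lie in $W$, then $\Phi_e^{x\oplus g}\notin C$.*

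*Proof.* (i) If $(n,u,v)\in R$, then $u$ and $v$ are not both in $C_n$.

(ii) Suppose $h=\Phi_e^{x\oplus g}\in C$. Given $n$, use $x$ to search for $\tau'\in W$ such that $\Phi_e^{x\oplus\tau'}(n)$ converges, say to $v$. The search succeeds, because a long initial segment $\tau$ of $g$ qualifies. Since $\tau,\tau'$ is not a conflict, $(n,h(n),v)\notin R$. As $h(n)\in C_n$, it follows that $v\in C_n$. Thus $x$ solves $C$, a contradiction. ∎

**Proof of (a).** Since $\rho$ is not right-c.e. in $x$, it is irrational. Code rationals by natural numbers. We build $g$ with range $\{q:q<\rho\}$, alternating between appending the next rational below $\rho$ and meeting the next requirement.

Let $\sigma$ be the current string. For a real $r$, let $W_r$ be the set of strings of rationals that extend $\sigma$ and have all entries below $r$.

If $W_\rho$ contains a conflict, extend $\sigma$ to the string given by Lemma 2(i).

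Otherwise, the $x$-c.e. set
$$\{q\in\mathbb Q: W_q\text{ contains a conflict}\}$$
is contained in $\{q:q>\rho\}$. The inclusion is proper, because the latter set is not $x$-c.e. So $W_q$ contains no conflict for some rational $q>\rho$. All sufficiently long initial segments of $g$ will lie in $W_\rho\subseteq W_q$. By Lemma 2(ii), the requirement is met without further action.

For the symmetric statement, replace $\rho$ by $-\rho$.

**Proof of (b).** We use the Jockusch–Shore form [JS] of Posner–Robinson coding. Let $G\subseteq\omega$ be the coded graph of $b$. Then $G\le_Tb$, and $G$ is not c.e. in $x$.

Start with the empty string $\sigma_0$. At stage $k$, let $e$ be the index of the functional in the $k$th requirement, and let $r$ be an index of its witness $R$ as an $x$-c.e. set. Put $\sigma=\sigma_k{}^\frown(a(k),e,r)$ and
$$N=\{j:\text{there is a conflict between extensions of }\sigma^\frown j\}.$$
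The set $N$ is $x$-c.e., so we may choose $j$ in the symmetric difference of $N$ and $G$.

- If $j\in G\setminus N$, put $\sigma_{k+1}=\sigma^\frown j$. The requirement is met by Lemma 2(ii).
- If $j\in N\setminus G$, run a fixed $x$-computable search, uniform in $\sigma,j,e,r$, for a conflict between extensions of $\sigma^\frown j$ of equal length. One exists, since strings can be padded. Let $\sigma_{k+1}$ be the string supplied by Lemma 2(i) for the first conflict found.

Let $g=\bigcup_k\sigma_k$. The oracle $x\oplus g\oplus b$ recovers the construction as follows. Given $\sigma_k$, read $a(k),e,r,j$ from the next four entries of $g$. If $j\in G$, then $|\sigma_{k+1}|=|\sigma_k|+4$. Otherwise, repeat the search to find $|\sigma_{k+1}|$. In either case $g$ then gives $\sigma_{k+1}$. Hence $a\le_Tx\oplus g\oplus b$.

**Proof of (c).** This is the Kleene–Post–Spector construction. We build $y:\omega\times\omega\to\omega$ as a union of partial functions $p_k$, starting with $p_0=\emptyset$. The domain of $p_k$ consists of the first $k$ columns and finitely many other points, and $p_k$ is computable in $x_k$.

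At stage $k$, consider the $k$th requirement. If there are $n$ and a finite partial function $\tau$ compatible with $p_k$ such that $\Phi_e^\tau(n)$ converges to a value outside $C_n$, add such a $\tau$ to $p_k$. In either case, fill the remaining places of column $k$ with the corresponding values of $x_k$. This defines $p_{k+1}$.

Column $k$ of $y$ differs finitely from $x_k$, so $x_k\le_Ty$. If $\tau$ was found at stage $k$, the requirement is met. If it was not found, then $\Phi_e^y$ is not total. Otherwise $x_k$ could solve $C$ by searching, for each $n$, for a $\tau$ compatible with $p_k$ on which $\Phi_e^\tau(n)$ converges.

### 3.2 Avoiding fewer than $\mathfrak c$ further functions

**Lemma 3.** *Let $Y\subseteq\omega^\omega$ be Borel and $I\subseteq\omega^\omega$ countable. Suppose that, for every countable $S\subseteq\omega^\omega\setminus I$, some $y\in Y$ computes no member of $S$. Then the same holds for every $S\subseteq\omega^\omega\setminus I$ with $|S|<\mathfrak c$.*

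*Proof.* Give $Y$ a finer Polish topology in which each set $\{y\in Y:\Phi_e^y\text{ is total}\}$ is clopen [Ke, §13.A]. The sets
$$F_{e,t}=\{y\in Y:\Phi_e^y=t\}\qquad(e\in\omega,\ t\in\omega^\omega\setminus I)$$
are then closed. Let $\mathcal J$ be the $\sigma$-ideal they generate. By hypothesis, $Y\notin\mathcal J$.

Fix a countable basis, and remove from $Y$ all basic open sets that belong to $\mathcal J$. This leaves a nonempty closed set $Z$ with no nonempty relatively open subset in $\mathcal J$. In particular, each $F_{e,t}\cap Z$ is nowhere dense in $Z$. An isolated point of $Z$ would compute nothing outside $I$, which would finish the proof. So assume that $Z$ is perfect.

Let $E\subseteq Z^2$ consist of the pairs that compute a common function outside $I$. This relation is Borel. Each of its sections is covered by countably many sets $F_{e,t}$, and so is meager. By the Kuratowski–Ulam theorem [Ke, 8.41], $E$ is meager.

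By Mycielski's theorem [Ke, 19.1], there is a Cantor set $K\subseteq Z$ with no two distinct points related by $E$. Each member of $S$ is computed by at most one point of $K$. Since $|S|<\mathfrak c=|K|$, some point of $K$ computes no member of $S$. ∎

**Proof of Proposition 1 in general.** Write $\mathcal B=S\cup\bigcup_kC^k$. In cases (a) and (b), let $I$ be the set of functions computable from $x$. In case (c), let it be the set of functions computable from some $x_n$. Then $I$ is countable and disjoint from $S$.

Let $Y$ be the set of functions $y$ that do not solve $\bigcup_kC^k$ and have the required positive property:

- in (a), $x\le_Ty$ and $\rho$ is left-c.e. (respectively, right-c.e.) in $y$;
- in (b), $x\le_Ty$ and $a\le_Ty\oplus b$;
- in (c), $x_n\le_Ty$ for all $n$.

The set $Y$ is Borel. Singletons are checkable, so §3.1 applies to $S'\cup\bigcup_kC^k$ for every countable $S'$ disjoint from $I$. This verifies the hypothesis of Lemma 3. That lemma gives $y\in Y$ computing no member of $S$, as required. ∎

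## 4. Antichains

In this section and the next, $\mathcal A$ is $z$-tame and not solved by $z$, and $P=P(z,\mathcal A)$.

Fix $a\in\mathcal A$ and distinct reals $\rho_\alpha$, for $\alpha<\omega_1$, each of which computes $a$. For $x\in P$, define a partial function $\pi_x$ from $\omega_1$ to $\{0,1\}$ by
$$\pi_x(\alpha)=\begin{cases}0&\text{if $\rho_\alpha$ is left-c.e. in }x,\\ 1&\text{if $\rho_\alpha$ is right-c.e. in }x.\end{cases}$$
The two cases exclude each other, since otherwise $x$ would compute $\rho_\alpha$ and hence $a$. The domain of $\pi_x$ is countable, since only countably many sets are c.e. in $x$.

Let $s_x\in2^{<\omega_1}$ be the restriction of $\pi_x$ to the least ordinal outside its domain. If $x\le y$, then $\pi_x\subseteq\pi_y$, and so $s_x\subseteq s_y$. Consequently,

$$\text{if $s_x$ and $s_y$ are incomparable, then $x$ and $y$ are incompatible in $P$.}\tag{$*$}$$

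**Lemma 4.** *Let $M\subseteq P$ have size less than $\mathfrak c$, and suppose $m\mapsto s_m$ is injective on $M$. Let $x\in P$ lie above no member of $M$. Then there is $y>x$ in $P$ such that, for every $m\in M$, $y$ is incompatible with $m$ and $s_y\ne s_m$.*

*Proof.* Add to $\mathcal A$ one representative of each degree in $M$. The resulting problem $\mathcal B$ is $z$-tame. The poset $P'=P(z,\mathcal B)$ consists of the elements of $P$ that lie above no member of $M$. We apply Proposition 1 to $P'$.

Define $x_u\in P'$ for $u\in2^{<\omega}$, starting with $x_\emptyset=x$. Given $x_u$, let $\alpha$ be the length of $s_{x_u}$. Then $\rho_\alpha$ is neither left-c.e. nor right-c.e. in $x_u$. For $i=0,1$, Proposition 1(a) gives $x_{u^\frown i}\ge x_u$ in $P'$ with
$$s_{x_{u^\frown i}}\supseteq s_{x_u}{}^\frown i .$$

The sequences $t_h=\bigcup_n s_{x_{h\restriction n}}$, for $h\in2^\omega$, have countable length and are pairwise incomparable. Each $s_m$ extends at most one of them. Since $|M|<\mathfrak c$, we can fix $h$ such that no $s_m$ with $m\in M$ extends $t=t_h$. By Proposition 1(c), the degrees $x_{h\restriction n}$ have an upper bound $y_0\in P'$. Note that $s_{y_0}\supseteq t$.

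The set $M_0=\{m\in M:s_m\subseteq t\}$ is countable, because $t$ has countably many initial segments and $m\mapsto s_m$ is injective. List it as $m_0,m_1,\dots$; the list may be finite or empty.

Given $y_k\in P'$, we have $m_k\not\le y_k$. So Proposition 1(b) gives $y_{k+1}\ge y_k$ in $P'$ with $a\le_Ty_{k+1}\oplus m_k$. By Proposition 1(c), the $y_k$ have an upper bound $y\in P'$.

If $m\in M_0$, then $y\oplus m$ computes $a$, so $y$ and $m$ are incompatible in $P$. If $m\in M\setminus M_0$, then $s_m$ is incomparable with $t$, hence with $s_y\supseteq t$, and $(*)$ applies.

Finally, $s_y$ extends $t$ and no $s_m$ does, so $s_y\neq s_m$. Since $s_y$ properly extends $s_x$, we have $y>x$. ∎

**Lemma 5.** *Let $U$ be an upset of $P$, and let $J$ be a nonempty set with $|J|\le\mathfrak c$. There are a set $M\subseteq U$ and a map $c:M\to J$ such that:*

1. *distinct members of $M$ are incompatible in $P$;*
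2. *no member of $M$ is minimal in $U$;*
3. *if $x\in U$ lies above no member of $M$, then for each $j\in J$ there is $m\in M$ with $m\ge x$ and $c(m)=j$.*

*Proof.* Enumerate $U\times J$ as $(x_\xi,j_\xi)$, in order type at most $\mathfrak c$. Build $M$ by recursion, keeping its members pairwise incompatible and $m\mapsto s_m$ injective.

At stage $\xi$, at most $|\xi|<\mathfrak c$ elements have been chosen. If $x_\xi$ lies above one of them, do nothing. Otherwise, add the element $y>x_\xi$ given by Lemma 4, and set $c(y)=j_\xi$. This element belongs to $U$ and is not minimal there. Thus 1 and 2 hold.

If $x\in U$ lies above no member of the final set $M$, then an element was added at the stage of each pair $(x,j)$. This gives 3. ∎

## 5. Proof of Theorem B

**Necessity.** The poset $P$ has least element $z$ and size at most $\mathfrak c$. Both properties pass to p-morphic images. An increasing $\omega$-sequence in an image lifts, term by term, to an increasing sequence in $P$. The lifted sequence has an upper bound by Proposition 1(c), and the image of that bound bounds the original sequence.

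**Sufficiency.** Let $Q$ have the three stated properties. By recursion on length, we define certain sequences $t=(m_\beta)_{\beta<\gamma}$ of elements of $P$, with $\gamma<\omega_1$, called *nodes*. Each node receives a label $q_t\in Q$, and labels increase weakly along extensions.

Once a node $t$ and its label have been defined, put
$$U_t=\{x\in P:x\ge m_\beta\text{ for all }\beta<\gamma\}.$$
Apply Lemma 5 to $U_t$ and $J=\{q\in Q:q\ge q_t\}$, obtaining $M_t$ and $c_t$. The recursion is as follows.

- The empty sequence is a node, labelled by the least element of $Q$.
- The immediate successors of a node $t$ are the sequences $t^\frown m$ with $m\in M_t$. The label of $t^\frown m$ is $c_t(m)$.
- A sequence of countable limit length is a node if all its proper initial segments are nodes. Its label is any upper bound of their labels. Such a bound exists because the length has cofinality $\omega$.

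By Lemma 5(2), the entries of a node are strictly increasing.

Fix $x\in P$. The nodes $t$ with $x\in U_t$ are closed under initial segments. They form a chain: at their first difference, two incomparable nodes have distinct members of the same set $M_t$, and these are incompatible.

Since $x$ has only countably many predecessors, the union $t(x)$ of this chain has countable length. It is therefore the longest node $t$ with $x\in U_t$. In particular, $x$ lies above no member of $M_{t(x)}$. Define
$$f(x)=q_{t(x)}.$$
If $x\le y$, then $t(x)\subseteq t(y)$. Hence $f$ preserves order.

By Lemma 5(2), if $x$ is the least element of $U_t$, then $t(x)=t$. This has two consequences. First, $f(z)$ is the least element of $Q$. Second, $f(m)=c_t(m)$ for $m\in M_t$, because $m$ is the least element of $U_{t^\frown m}$.

Now suppose $q\ge f(x)$, and put $t=t(x)$. Lemma 5(3) gives $m\in M_t$ with $m\ge x$ and $c_t(m)=q$. Then $f(m)=q$. So $f$ is a p-morphism, and taking $x=z$ shows that it is onto. ∎

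## 6. Proof of Theorem A

For item 3 we need one more lemma. It turns a problem of enumerability into a problem of solvability on a cone.

**Lemma 6.** *If $V$ is not c.e. in $x$, there is $y\ge_Tx$ such that $V$ is not c.e. in $y$, and every $w\ge_Ty$ in which $V$ is c.e. computes $V$.*

*Proof.* We build $g=\bigcup_e\sigma_e$, starting with the empty string. Given $\sigma_e$, put $\sigma=\sigma_e{}^\frown\chi_V(e)$ and
$$N=\{j:\exists\tau\supseteq\sigma^\frown j\ \ \Phi_e^{x\oplus\tau}(j)\text{ converges}\}.$$
This set is $x$-c.e., so we may choose $j$ in the symmetric difference of $N$ and $V$. If $j\in V\setminus N$, put $\sigma_{e+1}=\sigma^\frown j$. If $j\in N\setminus V$, let $\sigma_{e+1}$ be the first witness $\tau$ found by a fixed $x$-computable search.

Put $y=x\oplus g$. In both cases $V$ and $\operatorname{dom}\Phi_e^y$ differ at $j$. Hence $V$ is not c.e. in $y$.

Suppose $w\ge_Ty$ enumerates $V$. Given $\sigma_e$, the oracle $w$ reads $\chi_V(e)$ and $j$ from $g$. It then waits for $j$ to appear in $V$ while simultaneously running the search for $\tau$. Exactly one of the two processes halts, and the outcome determines $\sigma_{e+1}$. Thus $w$ computes $V$. ∎

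Now let $\mathcal X<_w\mathcal A$, and choose a degree $x$ that solves $\mathcal X$ but not $\mathcal A$. For each $y\ge x$, the set $P(y,\mathcal A)$ is an upset of the frame in (F4). By (F1)–(F4), it suffices to find $y\ge x$ such that $P(y,\mathcal A)$ maps p-morphically onto every finite poset with a least element.

**Item 1.** Take $y=x$ and apply Theorem B.

**Item 2.** Take $y=x$. The map $w\mapsto w^{(n)}$ preserves order and sends $P(x,\mathcal A)$ into $P(x^{(n)},\mathcal B)$.

Friedberg's jump inversion theorem, relativized and iterated, says that for every $v\ge w^{(n)}$ there is $u\ge w$ with $u^{(n)}=v$. Hence this map is a surjective p-morphism. Since $\mathcal B$ is $x^{(n)}$-tame and not solved by $x^{(n)}$, Theorem B applies to $P(x^{(n)},\mathcal B)$. Compose the two maps.

**Item 3.** Take $y$ from Lemma 6. Then $P(y,\mathcal A)=P(y,\{\chi_V\})$, and Theorem B applies. ∎

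## 7. Proof of Theorem C

Put $P=P(\mathbf 0,\mathcal A)$, so that $[0,\mathcal A]\cong\mathrm{Up}(P)$.

**Part 1.** The condition is necessary because $0$ is meet-irreducible in $\mathfrak M_w$.

For sufficiency, let $H$ be the Heyting algebra dual to $L$, with top $\top$ and bottom $\bot$. The hypothesis says that $\{\top\}$ is a prime filter of $H$.

If $F$ is a prime filter and $u\to v\notin F$, the prime filter theorem gives a prime filter $G(F,u,v)\supseteq F$ that contains $u$ and omits $v$. Fix one such filter for each triple.

Let $Q$ be the least family of prime filters that contains $\{\top\}$ and is closed under these choices and under unions of increasing $\omega$-sequences. Order $Q$ by inclusion. The closure is reached in $\omega_1$ steps and $\mathfrak c^{\aleph_0}=\mathfrak c$, so $|Q|\le\mathfrak c$.

The map $u\mapsto\{F\in Q:u\in F\}$ preserves the bounds and the lattice operations, because the filters are prime. It preserves implication by closure under $G$. It is injective: if $u\not\le v$ in $H$, then $u\to v\notin\{\top\}$, so some member of $Q$ contains $u$ and omits $v$.

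Thus $L$ embeds in $\mathrm{Up}(Q)$. By Theorem B and (F1), $\mathrm{Up}(Q)$ embeds in $\mathrm{Up}(P)$.

**Part 2.** The top of $\mathfrak M_w$ is the degree of $\emptyset$, which is join-irreducible. Together with the meet-irreducibility of $0$, this gives necessity.

For sufficiency, the additional hypothesis says that $H\setminus\{\bot\}$ is a prime filter. It contains every prime filter. Include it in $Q$ at the start of the construction in part 1, so that $Q$ has a greatest element.

Take a surjective p-morphism $P\to Q$. Extend it to all Turing degrees by sending every degree that solves $\mathcal A$ to the greatest element of $Q$. These degrees form an upset, so the extension is again a p-morphism. Now apply (F1), and (F4) for the interval $[0,\emptyset]=\mathfrak M_w$.

**Part 3.** Let $\Gamma$ be a set of sentences of a countable language $\mathcal L$, and let $\varphi$ be a sentence not intuitionistically derivable from $\Gamma$. We find a model on $P$ whose root forces $\Gamma$ but not $\varphi$.

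Fix a set $K$ of $\aleph_1$ new constants. Call $(D,\Delta)$ *saturated* if $D\subseteq K$ is countably infinite and $\Delta$ is a consistent, deductively closed set of $\mathcal L(D)$-sentences with the disjunction and existence properties.

We use the standard saturation lemma [TD, Ch. 2, §6]. It says that if $\Sigma\nvdash\psi$ in $\mathcal L(D)$, and $D'\supseteq D$ is a countable subset of $K$ with $D'\setminus D$ infinite, then there is a saturated pair $(D',\Delta)$ with $\Sigma\subseteq\Delta$ and $\psi\notin\Delta$.

Choose a saturated pair $(D_0,\Delta_0)$ with $\Gamma\subseteq\Delta_0$ and $\varphi\notin\Delta_0$. Let $Q$ be the set of saturated pairs extending it, ordered by inclusion in both coordinates.

Give $Q$ its canonical Kripke model. The domain at $(D,\Delta)$ is the set of closed $\mathcal L(D)$-terms, and an atomic sentence is forced there exactly when it belongs to $\Delta$. Since $K$ is uncountable, fresh constants are always available. The usual truth lemma therefore shows that $(D,\Delta)$ forces exactly the sentences in $\Delta$.

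The poset $Q$ has a least element and size at most $\mathfrak c$. The union of an increasing $\omega$-sequence of saturated pairs is saturated. So Theorem B gives a surjective p-morphism $f:P\to Q$.

Assign to each $x\in P$ the structure at $f(x)$. By induction on formulas, $x$ and $f(x)$ force the same sentences; the cases $\to$ and $\forall$ use the p-morphism property. Since $f(\mathbf 0)=(D_0,\Delta_0)$, the root of $P$ forces $\Gamma$ and does not force $\varphi$. ∎

## 8. Limits of the result

The bound $|S|<\mathfrak c$ in the definition of tameness is optimal. The set of all noncomputable functions has size $\mathfrak c$, and its factor is the two-element Boolean algebra. Nonemptiness is also necessary, since $\mathfrak M_w$ satisfies $\neg p\vee\neg\neg p$.

We have not proved the theorem for arbitrary $\Pi^0_1$ classes, because Lemma 2 uses the product structure. In particular, we leave open whether the factor by the Martin-Löf random reals has theory $\mathsf{IPC}$.

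## References

- [ACK] M. M. Arslanov, S. B. Cooper, I. Sh. Kalimullin, Splitting properties of total enumeration degrees, *Algebra and Logic* 42 (2003).
- [BS] S. S. Basu, S. G. Simpson, Mass problems and intuitionistic higher-order logic, *Computability* 5 (2016); arXiv:1408.2763.
- [CZ] A. Chagrov, M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.
- [G+] H. Ganchev, P. Shafer, T. A. Slaman, A. Sorbi, M. I. Soskova, Intuitionism and computing with partial information, arXiv:2605.20841 (2026).
- [JS] C. G. Jockusch, R. A. Shore, Pseudo-jump operators II, *J. Symbolic Logic* 49 (1984).
- [K1] R. Kuyper, Natural factors of the Muchnik lattice capturing IPC, *Ann. Pure Appl. Logic* 164 (2013); arXiv:1210.6538.
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [M] D. A. Martin, Classes of recursively enumerable sets and degrees of unsolvability, *Z. Math. Logik Grundlagen Math.* 12 (1966).
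- [MRS] H. Mildenberger, D. Raghavan, J. Steprāns, Splitting families and complete separability, *Canad. Math. Bull.* 57 (2014); arXiv:1204.1810.
- [PR] D. B. Posner, R. W. Robinson, Degrees joining to $\mathbf 0'$, *J. Symbolic Logic* 46 (1981).
- [Sh] S. Shelah, MAD saturated families and SANE player, *Canad. J. Math.* 63 (2011); arXiv:0904.0816.
- [Sk] E. Z. Skvortsova, A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment of the Medvedev lattice, *Siberian Math. J.* 29 (1988).
- [ST] A. Sorbi, S. A. Terwijn, Intuitionistic logic and Muchnik degrees, *Algebra Universalis* 67 (2012), 175–188; arXiv:1003.4489.
- [TD] A. S. Troelstra, D. van Dalen, *Constructivism in Mathematics*, Vol. I, North-Holland, 1988.
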